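\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CS}{\mathbb{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
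\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title[Zig-zag in slope $\frac32$]{A short proof of the zig-zag theorem in slope $\frac32$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghate and Rai determined the reductions of the two-dimensional crystalline
representations of $G_{\Q_p}$ of slope $\frac32$ and exceptional weight, for $p\geq5$.
We give a short proof of their theorem, for all such weights and with the unramified
constants. The proof does not use the local Langlands correspondence. It writes down the
Frobenius matrix of the $(\varphi,\Gamma)$-module on one circle and makes it integral by
a few changes of basis.
\end{abstract}

\subjclass[2020]{Primary: 11F80}
\keywords{Reductions of crystalline representations, zig-zag, $(\varphi,\Gamma)$-modules.}
\maketitle

\section{Introduction}

Fix a prime $p\geq5$. A cuspidal eigenform of weight at least $2$ and level prime to $p$
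gives a two-dimensional crystalline representation of $G_{\Q_p}$, and one would like to
read off its reduction from the weight and the eigenvalue $a_p$. We revisit this question
when $a_p$ has valuation $\frac32$.

\subsection{Main Result}
Let $E/\Q_p$ be a finite extension, which we enlarge when convenient. It has valuation $v$
with $v(p)=1$, ring of integers $\OO$, maximal ideal $\mm$ and residue field $\F$. For
$k\geq2$ and $a_p\in\mm$, let $D$ be the two-dimensional filtered $\varphi$-module over $E$
on which $\varphi$ has trace $a_p$ and determinant $p^{k-1}$, whose filtration jumps at $0$
and $k-1$, and whose line $\Fil=\Fil^{k-1}D$ is not $\varphi$-stable. The representation
$V_{k,a_p}$ is defined by $D_{\mathrm{cris}}(V_{k,a_p}^*)=D$. Its slope is $v(a_p)$, and
$\bar V_{k,a_p}$ denotes its semisimplified reduction.

We write $\omega,\omega_2$ for the fundamental characters of levels $1$ and $2$, and
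$\mu_\lambda$ for the unramified character with value $\lambda$ on a geometric Frobenius.
For $p+1\nmid n$, we write $\ind(\omega_2^n)$ for the irreducible representation with
determinant $\omega^n$ on which inertia acts by $\omega_2^n\oplus\omega_2^{pn}$.

The reduction was computed for $k\leq2p+1$ in \cite{Br03}, for slopes in $(0,1)$ in
\cite{BG09,BG13}, for slope $1$ in \cite{BGR18}, and for slopes in $(1,2)$, under a
hypothesis at $\frac32$, in \cite{BG15}. The delicate weights are the \emph{exceptional}
ones, $k\equiv2v(a_p)+2\bmod(p-1)$. For these the reduction has two possible shapes in
slope $\frac12$ and three in slope $1$. Ghate's zig-zag conjecture \cite{Gh21} continues
this pattern, and Ghate and Rai proved the next case \cite[Theorem 1.1]{GR}.

\begin{theorem}[Ghate--Rai]\label{main}
Let $p\geq5$ and $v(a_p)=\frac32$. Suppose that $r=k-2$ satisfies $r>3$ and
$r\equiv3\bmod(p-1)$. Put
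\[
c=\frac{a_p^2-(r-2)\binom{r-1}{2}p^3}{pa_p},\qquad \tau=v(c),\qquad t=v(r-3).
\]
Then
\[
\bar V_{k,a_p}\cong
\begin{cases}
\ind(\omega_2^{4}) & \text{if }\tau<t,\\
\mu_{\lambda_1}\omega^3\oplus\mu_{\lambda_1^{-1}}\omega & \text{if }\tau=t,\\
\ind(\omega_2^{p+3}) & \text{if }t<\tau<t+1,\\
\mu_{\lambda_2}\omega^2\oplus\mu_{\lambda_2^{-1}}\omega^2 & \text{if }\tau\geq t+1,
\end{cases}
\]
where
\[
\lambda_1=\overline{\left(\frac{3c}{3-r}\right)},\qquad
\lambda_2+\lambda_2^{-1}=\overline{\left(\frac{2c}{(2-r)(3-r)p}\right)}.
\]
\end{theorem}

To our knowledge, the proof in \cite{GR} is the only earlier one that covers the whole
statement. It goes through the $p$-adic and mod $p$ local Langlands correspondences and
needs long computations with the Hecke operator on the Bruhat--Tits tree. The recent work
\cite{GM} on slope $2$ uses the same method. Ghate \cite{Gh22} has proved zig-zag for
slopes up to $\frac{p-1}2$ in a different way, by passing to a semi-stable limit \cite{CGY}
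and using the reductions of semi-stable representations (see \cite{CG}). In slope $\frac32$
this treats smooth families $a_p(k)$, for $k$ sufficiently close to $5$ in the $p$-adic
topology. Our aim is a short, direct proof of all of Theorem~\ref{main}. None of the results
on reductions just mentioned is used.

\subsection{Proof of Theorem~\ref{main}}
Let $W=V_{k,a_p}^*\otimes\tilde\omega^2$, where $\tilde\omega$ is the Teichm\"uller lift of
$\omega$. Since $\det\bar V_{k,a_p}=\omega^4$, the semisimplified reduction $\bar W$
satisfies
\[
\bar V_{k,a_p}=\bar W\otimes\omega^2,\qquad \det\bar W=1.
\]
Let $G_\infty$ be the absolute Galois group of the cyclotomic $\Z_p$-extension of $\Q_p$.
Its representations over $\F$ correspond to \'etale $\varphi$-modules over $\F((w))$, where
$\varphi(w)=w^p$ and the uniformizer $w$ is fixed in \S\ref{coordinates}. We call a matrix
in $\GL_2(\F((w)))$ a \emph{residual matrix} if it defines the $\varphi$-module of the
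reduction of some $G_\infty$-stable lattice in $W$.

\begin{prop}\label{key}
Under the hypotheses of Theorem~\ref{main}, the following is a residual matrix.
\begin{enumerate}
\item If $\tau\leq t$: the matrix $\smat0{w^2}{-w^{-2}}{\bar\kappa w}$, where
$\kappa=\frac{3-r}{3c}$.
\item If $t<\tau<t+1$: the matrix $\smat0w{-w^{-1}}0$.
\item If $\tau\geq t+1$: a matrix in $\mathrm{SL}_2(\F)$ whose trace is the reduction of
$\frac{2c}{(2-r)(3-r)p}$.
\end{enumerate}
\end{prop}

Lemma~\ref{dictionary} identifies the representations with these matrices, and
Theorem~\ref{main} follows.

To prove the proposition we work on the circle $v(w)=\frac12$. There Frobenius is given by
a triangular matrix whose corner entry is, up to a simple factor, the polar part of
$\log(1+X)^{-r-1}$. Four congruences mod $p$ for such polar parts are enough to approximate
the matrix. After explicit changes of basis, it factors approximately as a matrix
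holomorphic inside the circle times a matrix holomorphic outside it (up to a monomial
matrix). Frobenius contracts the inside, so the first factor can be removed. What remains is
integral.

Several ingredients come from earlier work. Reductions were computed from explicit integral
Frobenius matrices, for large slopes, by Berger--Li--Zhu \cite{BLZ} and Bergdall--Levin
\cite{BL}. The triangulation and the residue transform of \S\ref{comb} are due to Colmez
\cite{Co08,Co10}, and the estimate in Lemma~\ref{bounds} is of the kind found in Amice
\cite{Am}. Lemma~\ref{descent} is a variant of the successive approximation arguments of
Kedlaya \cite[\S6]{Ke05} and of \cite[\S4]{BL}. Our division by $r-3$ is a concrete form of
the blow-up used in \cite{CGY}.

Section~\ref{basics} contains the background and the triangular matrix,
Section~\ref{comb} the congruences, and Section~\ref{changes} two lemmas on changing the
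basis. The three parts of Proposition~\ref{key} are proved in Sections~\ref{first},
\ref{second} and \ref{third}.

\section{Basics}\label{basics}

We keep the hypotheses of Theorem~\ref{main}. They imply
\begin{equation}\label{rlarge}
r-3\geq(p-1)p^t\geq t+4.
\end{equation}
Let $\alpha$ and $\beta$ be the eigenvalues of $\varphi$ on $D$, with $v(\alpha)=\frac32$
and $\alpha\beta=p^{r+1}$. Put
\[
\pi=\frac\alpha p,\qquad \pi'=\frac p\pi,\qquad
\epsilon=\frac{\pi'}\pi=\frac{p^3}{\alpha^2},\qquad
H=\frac c{(3-r)\pi},\qquad \nu=v(H)=\tau-t-\tfrac12 .
\]
Thus $v(\pi)=v(\pi')=\frac12$, $\epsilon$ is a unit, and $\pi'^2=p\epsilon$. Since
$v(a_p/\alpha-1)=r-2>t+1$, we have
\begin{equation}\label{H}
H\equiv\frac{1-(r-2)\binom{r-1}2\epsilon}{3-r}\pmod{p\OO}.
\end{equation}

\subsection{Coordinates}\label{coordinates}
Frobenius and $\Gamma=\Z_p^\times$ act on the open unit disc by
$\varphi(X)=(1+X)^p-1$ and $\gamma(X)=(1+X)^\gamma-1$. Let $\Delta=\mu_{p-1}\subset\Gamma$
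and $\ell=\log(1+X)$. By Lubin--Tate theory \cite{LT}, there is a coordinate
$u\in X+X^2\Z_p[[X]]$ with $\varphi(u)=u^p+pu$ and $\gamma(u)=\gamma u$ for
$\gamma\in\Delta$. Put
\[
w=u^{p-1},\qquad q=\frac{\varphi(u)}u=w+p,\qquad \zeta=\frac w\pi,\qquad
\xi=\frac q\pi=\zeta+\pi',\qquad x=\frac pq=\frac{\pi'}\xi .
\]
Let $\DD$ be the disc $v(w)\geq\frac12$ and $\CS$ the circle $v(w)=\frac12$ in the
$u$-line. The zeros of $\ell$ in $\DD$ are those of $\varphi(u)=uq$. Consider the rings of
restricted series
\[
R=\OO\langle\zeta^{\pm1}\rangle=\OO\langle\xi^{\pm1}\rangle,\qquad
R^+=\OO\langle\zeta\rangle=\OO\langle\xi\rangle,\qquad
R^-=\OO\langle\zeta^{-1}\rangle=\OO\langle\xi^{-1}\rangle .
\]
Then $R=\zeta R^+\oplus R^-$. The rings $R[1/p]$ and $R^+[1/p]$ consist of the
$\Delta$-invariant holomorphic functions on $\CS$ and on $\DD$.

We extend $v$ to the Gauss valuation of $R[1/p]$, so that $v(\zeta)=v(\xi)=0$ and
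$v(x)=\frac12$. The symbol $O(a)$ stands for an element of $aR$, or a matrix of such
elements. A congruence with no stated modulus is taken modulo $\mm R$. For example,
$\xi\equiv\zeta$.

Let $\Lambda=\ell/u$. Since $\ell=\lim\varphi^n(u)/p^n$, we have
$\Lambda=\prod_{n\geq0}(1+\varphi^n(w)/p)$. Now $\varphi(w)=\pi^p\zeta\xi^{p-1}$ and
$p\geq5$, so
\begin{equation}\label{small}
\varphi(\zeta R^+)\subset p^2\zeta\xi^4R^+,\qquad
\varphi(\Lambda)=x\Lambda\in1+p\pi\xi^4R^+,\qquad
\varphi(x)=1+O(p\pi).
\end{equation}

\subsection{The $(\varphi,\Gamma)$-module of $W$}
Let $\RR$ be the Robba ring over $E$. Let $\RR^{\mathrm{bd}}$ and $\RR^{\mathrm{int}}$ be its
subrings of series with bounded and with integral coefficients. We use four general results.

\begin{enumerate}
\item[(a)] (Fontaine \cite{Fo}.) Representations of $G_\infty$ on finite $\OO$-modules are
equivalent to \'etale $\varphi$-modules over the $p$-adic completion of $\OO((w))$,
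compatibly with reduction mod $\mm$. After inverting $p$, the representation $W$
corresponds to the $\Delta$-invariants of its $(\varphi,\Gamma)$-module $\mathbf D(W)$.
\item[(b)] (Cherbonnier--Colmez \cite{CC}.) $\mathbf D(W)$ descends to a
$(\varphi,\Gamma)$-module $\mathbf D^\dagger(W)$ over $\RR^{\mathrm{bd}}$, which has a basis
in which the matrix of $\varphi$ lies in $\GL_2(\RR^{\mathrm{int}})$.
\item[(c)] (Kedlaya \cite[Proposition 1.2.6]{Ke08}.) If $N$ is a square matrix over
$\RR^{\mathrm{int}}$, then every vector $z$ over $\RR$ with $z=N\varphi(z)$ has entries in
$\RR^{\mathrm{bd}}$.
\item[(d)] (Berger \cite[\S II.2 and Th\'eor\`eme C]{Be08}.) Let $\MM$ be the following
modification of the constant bundle with fibre $D$ on the punctured open unit disc. Near a
point where $1+X$ has exact order $p^n$, $n\geq1$, it is generated by $D$ and
$\ell^{-r-1}\varphi^n(\Fil)$. Elsewhere it is generated by $D$. Let $\varphi$ act
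diagonally, and let $\Gamma$ act on $D$ by $\tilde\omega^2$. Then the germ of $\MM$ at the
outer boundary is $\RR\otimes\mathbf D^\dagger(W)$.
\end{enumerate}

By construction, $\varphi$ induces an isomorphism $\varphi^*\MM\cong\MM$ away from the zeros
of $\varphi(u)$. We call $A\in\GL_2(R[1/p])$ a \emph{Frobenius matrix} if $\MM$ has a
$\Delta$-invariant basis $f=(f_1,f_2)$ over $\DD\setminus\{0\}$ with $\varphi(f)=fA$ on
$\CS$. A change of basis by $P\in\GL_2(R^+[1/p])$ replaces $A$ by $P^{-1}A\varphi(P)$.

The elements of $\mathcal A=R^-[w^{\pm1}]$ are Laurent series in $w$ with coefficients in
$\OO$, and they converge for $0<v(w)\leq\frac12$. Reducing these coefficients gives a map
$\mathcal A\to\F((w))$, which sends $\zeta^{-1}=\pi/w$ to $0$. The element
$q=w(1+\pi'\zeta^{-1})$ is a unit of $\mathcal A$, and it maps to $w$.

\begin{lemma}\label{integral}
If a Frobenius matrix $A$ lies in $\GL_2(\mathcal A)$, then its image in $\GL_2(\F((w)))$
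is a residual matrix.
\end{lemma}

\begin{proof}
Suppose that the basis $f$ is defined for $\sigma\leq v(w)<\infty$, and that
$\varphi(f)=fA$ for $\sigma\leq v(w)\leq\frac12$. This holds for $\sigma=\frac12$. On the
annulus $\sigma/p\leq v(w)\leq\frac12$, the map $\varphi$ multiplies $v(w)$ by $p$. So
$\varphi(f)A^{-1}$ is a basis of $\MM$ on this annulus, and it glues with $f$. Repeating
this, we extend $f$ to a $\Delta$-invariant basis of $\RR\otimes\mathbf D^\dagger(W)$ with
$\varphi(f)=fA$.

Take a basis as in (b), with Frobenius $A_0$, and let $P$ be the matrix that expresses $f$
in this basis. Then $P=A_0\varphi(P)A^{-1}$, so $P$ is bounded by (c). Hence $f$ is a basis
of $\mathbf D(W)^\Delta$. It spans an \'etale lattice, and we conclude by (a).
\end{proof}

\begin{lemma}\label{dictionary}
Let $\bar A$ be a residual matrix and $\lambda\in\F^\times$.
\begin{enumerate}
\item If $\bar A\in\mathrm{SL}_2(\F)$ has trace $\lambda+\lambda^{-1}$, then
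$\bar V_{k,a_p}\cong\mu_\lambda\omega^2\oplus\mu_{\lambda^{-1}}\omega^2$.
\item If $\bar A=\smat0{w^2}{-w^{-2}}{\lambda^{-1}w}$, then
$\bar V_{k,a_p}\cong\mu_\lambda\omega^3\oplus\mu_{\lambda^{-1}}\omega$.
\item If $\bar A=\smat0{w^n}{-w^{-n}}0$, then $\bar V_{k,a_p}$ is $\ind(\omega_2^{p+3})$
for $n=1$, and $\ind(\omega_2^4)$ for $n=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The representation $\bar W$ is tame, and $G_\infty$ surjects onto the tame quotient of
$G_{\Q_p}$. So $\bar W|_{G_\infty}$ is semisimple and determines $\bar W$. The
$(\varphi,\Gamma)$-module of $\mu_\lambda\omega^j$ has a basis $e$ with
$\varphi(e)=\lambda e$ on which $\Gamma$ acts by $\omega^j$. Hence $\varphi$ multiplies the
$\Delta$-invariant vector $u^{-j}e$ by $\lambda w^{-j}$. Taking $j=0$ gives (1).

For (2), solve $s=w/(\lambda^{-1}-w^{-3}\varphi(s))$ in $w\F[[w]]$ by iteration, using
$p>3$. Then $\varphi$ multiplies $sf_1+f_2$ by
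$\lambda^{-1}w-w^{-2}\varphi(s)\in\lambda^{-1}w(1+w\F[[w]])$. Every element of
$1+w\F[[w]]$ has the form $\varphi(g)/g$, so this line gives the character
$\mu_{\lambda^{-1}}\omega^{-1}$. The other constituent of $\bar W$ is its inverse.

In (3) we have $\varphi^2(f_1)=-w^{-n(p-1)}f_1$. Inertia acts on $w^{1/(p^2-1)}$ by
$\omega_2$ (cf.\ \cite[\S2.1]{Be10}), so it acts on $\bar W$ by $\omega_2^{\pm n(p-1)}$.
Since $p+1\nmid2n$ and $\det\bar W=1$, we get $\bar W\cong\ind(\omega_2^{-n(p-1)})$. Now
twist by $\omega^2$, which is $\omega_2^{2(p+1)}$ on inertia.
\end{proof}

\subsection{A triangular Frobenius matrix}
For $n\geq0$, let $y_n\in u^{-1}\Q_p[u^{-1}]$ be the polar part of $n!\,\ell^{-n-1}$ at
$u=0$. It involves only powers $u^{-m}$ with $m\equiv n+1\bmod(p-1)$. Since $p-1\geq4$, it
follows that $y_i=i!\,u^{-i-1}$ for $i\leq3$, and that
\[
Y=u^4y_r,\qquad Y_1=u^3y_{r-1}
\]
are polynomials in $1/w$.

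\begin{prop}\label{triangular}
The bundle $\MM$ has a $\Delta$-invariant basis $e_1,e_2$ over $\DD\setminus\{0\}$ with
\[
\varphi(e_1)=\pi'\xi^{-2}e_1,\qquad \varphi(e_2)=\pi'^{-1}\xi^2(e_2+Ye_1).
\]
\end{prop}

\begin{proof}
Let $e$ span $\varphi(\Fil)$, and define $e'\in D$ by $\varphi(e)=\beta e+\alpha\,r!\,e'$.
Since $e$ is not an eigenvector, $e'$ and $e$ form a basis of $D$. Also
$\varphi(e')=\alpha e'$. So $e'$ and $e''=\ell^{-r-1}e$ form a basis of $\MM$ over
$\DD\setminus\{0\}$, and
\[
\varphi(e'')=\alpha^{-1}\bigl(e''+(\alpha^2\varphi(y_r)+h_0)e'\bigr),\qquad
h_0=\alpha^2\varphi(r!\,\ell^{-r-1}-y_r).
\]
The only zero of $\ell$ in $\varphi(\DD)$ is $u=0$, so $h_0$ is holomorphic on $\DD$. Put
$h=\sum_{n\geq0}\alpha^{2n}\varphi^n(h_0)-y_r$. The sum converges because
$\varphi(\DD)\subset\DD$. We have $\alpha^2\varphi(h)-h=y_r-\alpha^2\varphi(y_r)-h_0$, and
therefore
\[
\varphi(e''+he')=\alpha^{-1}(e''+he'+y_re').
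\]
The group $\Delta$ acts on $\ell^{-r-1}$ and on $h$ by $\tilde\omega^{-4}$. So
$e_1=u^{-2}e'$ and $e_2=u^2(e''+he')$ are $\Delta$-invariant. They satisfy the stated
formulas because $\alpha q^{-2}=\pi'\xi^{-2}$.
\end{proof}

\section{Combinatorial Identities}\label{comb}

Define series $B=\sum_{j\geq0}B_jx^j$ and $C=\sum_{j\geq0}C_jx^j$ over $\Q_p$ by
\begin{equation}\label{BC}
Y=6\Bigl(1-\frac{x^4}p\Bigr)+(r-3)B,\qquad
Y_1=2\Bigl(1-\frac{x^3}p\Bigr)+(r-3)C.
\end{equation}
Equivalently, $B=u^4z_3$ and $C=u^3z_2$, where
\[
y_i^*=y_i-p^i\varphi(y_i),\qquad z_i=\frac{y_{r-3+i}-y_i^*}{r-3}\qquad(i=2,3).
\]
We first bound the coefficients of $B$ and $C$, and then compute four of them.

At each point of $\DD$ where $(1+X)^p=1$, the function $\ell$ is a local coordinate, and
\begin{equation}\label{polar}
p^i\varphi(y_i)=p^{-1}\,i!\,\ell^{-i-1}+(\text{holomorphic}).
\end{equation}
For a form on $\CS$, let $\res$ denote the coefficient of $du/u$. If the form is meromorphic
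on $\DD$, this is the sum of its residues. Near such a point we have $1+X=\varrho\exp(\ell)$
with $\varrho^p=1$. So \eqref{polar} gives, for integers $s\geq0$,
\begin{equation}\label{transform}
\res\bigl((1+X)^sz_i\,d\ell\bigr)=\phi_i(s),\qquad\text{where}\quad
\phi_i(s)=\frac{s^{r-3+i}-s^i\,\mathbf 1_{\Z_p^\times}(s)}{r-3}.
\end{equation}

\begin{lemma}\label{bounds}
We have $v(B_j)\geq\lfloor\frac{3-j}p\rfloor$ and $v(C_j)\geq\lfloor\frac{2-j}p\rfloor$ for
all $j$. Moreover $B_0,C_0\in p\Z_p$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the set of functions on $\Z_p$ that are polynomial on each coset of
$p\Z_p$ and whose derivatives of all orders $j\geq0$ take values in $\Z_p$. We claim that
$\phi_i$ lies in $\mathcal F$ and takes values in $p\Z_p$. Put $n=r-3+i$. For
$s\in\Z_p^\times$, the claim follows from
\[
s^{r-3}\equiv1\bmod p^{t+1},\qquad n(n-1)\cdots(n-j+1)\equiv i(i-1)\cdots(i-j+1)\bmod p^t.
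\]
For $s\in p\Z_p$, it follows from \eqref{rlarge} when $j\leq i$. When $j>i$, the product
$n(n-1)\cdots(n-j+1)$ contains the factor $r-3$.

Let $\Sigma$ be the shift $\phi(s)\mapsto\phi(s+1)$. It preserves $\mathcal F$, and Taylor's
formula gives $(\Sigma^p-1)\mathcal F\subset p\mathcal F$. Since
$(\Sigma-1)^p\equiv\Sigma^p-1\bmod p$, we get
$(\Sigma-1)^m\mathcal F\subset p^{\lfloor m/p\rfloor}\mathcal F$. Hence
\[
\res(X^mz_i\,d\ell)=((\Sigma-1)^m\phi_i)(0)
\]
has valuation at least $\max(1,\lfloor m/p\rfloor)$. The same bound holds for
$\res(u^mz_i\,du)$, because $u^m\,du\in X^m\Z_p[[X]]\,d\ell$. For $m=i+j(p-1)$, this residue
is the coefficient of $w^{-j}$ in $u^{i+1}z_i$. So the stated bounds hold for the expansions
of $B$ and $C$ in powers of $p/w$. The bounds do not increase with $j$, so they survive the
substitution $p/w=x/(1-x)$.
\end{proof}

By Lemma~\ref{bounds} and \eqref{small},
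\begin{equation}\label{Bsize}
B=B_1x+O(p),\qquad \Lambda B=x^{-1}B+O(p\pi).
\end{equation}

\begin{prop}\label{coefficients}
Modulo $p$ we have $B_1\equiv2$, $C_1\equiv1$, $C_2\equiv r-1$ and $pC_3\equiv-r$.
\end{prop}

\begin{proof}
In this proof, congruences are taken modulo $p$. Write $y\sim y'$ if $y-y'$ is holomorphic
on $\DD$. Comparing polar parts, and using \eqref{polar}, we find
\begin{equation}\label{contiguous}
\ell y_r\sim ry_{r-1},\qquad y_r\sim-\frac{dy_{r-1}}{d\ell},\qquad
\ell y_3^*\sim3y_2^*,\qquad y_3^*\sim-\frac{dy_2^*}{d\ell}.
\end{equation}
Hence $\ell z_3\sim y_2^*+rz_2$ and $\frac{d\ell}{du}z_3\sim-\frac{dz_2}{du}$. Multiply these
by $u^3$ and $u^4$, and use $u\frac{dx}{du}=-(p-1)x(1-x)$. Up to elements of
$\zeta R^+[1/p]$, we obtain
\[
\Lambda B=2\Bigl(1-\frac{x^3}p\Bigr)+rC,\qquad
\frac{d\ell}{du}\,B=3C+(p-1)x(1-x)\frac{dC}{dx}.
\]

Project the first relation to $R^-[1/p]$, using \eqref{Bsize} and $x^{-1}=1+w/p$. The
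coefficients of $1$ and $x$ give $B_0+B_1\equiv2+rC_0$ and $B_2\equiv rC_1$. In particular
$B_1\equiv2$.

In the second relation, $\frac{d\ell}{du}\in1+w\Z_p[[w]]$ and $w=p(x^{-1}-1)$. For
$n\geq1$, the coefficients of $x$ and $x^2$ in $w^nB$ have valuation at least
$n+\lfloor\frac{1-n}p\rfloor\geq1$, by Lemma~\ref{bounds}. So the coefficients of $x$ and
$x^2$ give $B_1\equiv2C_1$ and $B_2\equiv C_1+C_2$. Therefore $C_1\equiv1$ and
$C_2\equiv r-1$.

Finally,
\[
u^2q^2(1+w)\,du=p^{-1}\varphi(u^2\,du)\in\Z_p[[(1+X)^p-1]]\,d\ell .
\]
By \eqref{rlarge}, $\phi_2(p\Z_p)\subset p^3\Z_p$. So by \eqref{transform}, the residue of
$z_2$ times this form is divisible by $p^3$. This residue is the coefficient of $w^0$ in
$q^2(1+w)C$, which is $p^2(C_0+C_1+C_2)+p^3C_3$. Hence $pC_3\equiv-r$.
\end{proof}

\section{Change of Basis Lemmas}\label{changes}

Write $U(s)=\smat1s01$ and $L(s)=\smat10s1$. For $n\in\{1,2\}$ and $\eta\in E$ with
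$0<v(\eta)<1$, put
\[
J_{n,\eta}=\mat0{\eta\xi^n}{-\eta^{-1}\xi^{-n}}0 .
\]
To $J=1$ and to $J=J_{n,\eta}$ we attach a decomposition $M_2(R)=\fa^+\oplus\fa^-$, as
follows:
\begin{align*}
J&=1:& \fa^+&=\zeta M_2(R^+),& \fa^-&=M_2(R^-);\\
J&=J_{n,\eta}:& \fa^+&=\mat{\zeta R^+}{\zeta R^+}{R^+}{\zeta R^+},&
\fa^-&=\mat{R^-}{R^-}{\zeta^{-1}R^-}{R^-}.
\end{align*}
In both cases $\fa^-$ is an $\mm$-adically complete ring. The first lemma is used in all
three ranges of $\tau$.

\begin{lemma}\label{descent}
Let $MJ$ be a Frobenius matrix with $M\in M_2(R)$. Suppose that $M\equiv M_+M_-$, where
$M_+\in(1+\fa^+)\cap\GL_2(R^+)$ and $M_-\in(\fa^-)^\times$. Then there is a Frobenius matrix
$M'J$ with $M'\in(\fa^-)^\times$ and $M'\equiv M_-$.
\end{lemma}

\begin{proof}
We have $J\varphi(\fa^+)J^{-1}\subset\mm M_2(R)$. This follows from \eqref{small}, from
$0<v(\eta)<1$, and from the formula
\begin{equation}\label{conj}
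J_{n,\eta}\mat{s_{11}}{s_{12}}{s_{21}}{s_{22}}J_{n,\eta}^{-1}
=\mat{s_{22}}{-\eta^2\xi^{2n}s_{21}}{-\eta^{-2}\xi^{-2n}s_{12}}{s_{11}}.
\end{equation}
So a change of basis by $P\in(1+\mm^i\fa^+)\cap\GL_2(R^+)$ replaces $M$ by a matrix
congruent to $P^{-1}M$ modulo $\mm^{i+1}$. Taking $i=0$ and $P=M_+$, we may assume that
$M\equiv M_-$.

Now suppose that $M\equiv M_i\bmod\mm^i$, with $i\geq1$ and $M_i\in(\fa^-)^\times$. Write
$MM_i^{-1}=1+N_++N_-$ with $N_\pm\in\mm^i\fa^\pm$. After the change of basis by $1+N_+$, the
matrix $M$ is congruent to $M_{i+1}=(1+N_-)M_i$ modulo $\mm^{i+1}$. The product of these
changes of basis converges in $\GL_2(R^+)$, and we take $M'=\lim M_i$.
\end{proof}

\begin{cor}\label{readoff}
In the situation of Lemma~\ref{descent}, the following is a residual matrix.
\begin{enumerate}
\item If $J=J_{2,\pi}$ and $M_-=L(\kappa\zeta^{-1})$ with $\kappa\in\OO$: the matrix
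$\smat0{w^2}{-w^{-2}}{\bar\kappa w}$.
\item If $J=J_{1,\eta}$ with $v(\eta)<\frac12$, and $M_-=1$: the matrix $\smat0w{-w^{-1}}0$.
\item If $J=1$: the reduction mod $\mm$ of the value of $M_-$ at $\zeta^{-1}=0$.
\end{enumerate}
\end{cor}

\begin{proof}
In case (3), apply Lemma~\ref{integral} to $M'$. In the other two cases, $s=\pi^n/\eta$
satisfies $0<v(s)\leq\frac12$. The change of basis by $\diag(1,s)$ turns $M'J$ into
\[
\mat{M'_{11}}{sM'_{12}}{s^{-1}M'_{21}}{M'_{22}}\mat0{q^n}{-q^{-n}}0 .
\]
Here $s^{-1}M'_{21}=(\pi/s)w^{-1}\cdot\zeta M'_{21}$, with $\zeta M'_{21}\in R^-$. So both
factors lie in $\GL_2(\mathcal A)$. The first factor reduces to $L(\bar\kappa/w)$ in case
(1), and to $1$ in case (2). Now apply Lemma~\ref{integral}.
\end{proof}

The second lemma provides the Frobenius matrix that we use when $\tau>t$. Put
\[
K=\frac{2(1-\epsilon)}{r-3}-r\epsilon=\frac{2-(r-1)(r-2)\epsilon}{r-3}.
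\]
By \eqref{H},
\begin{equation}\label{HK}
H=1+\Bigl(1-\frac r2\Bigr)K+O(p),\qquad\text{and so}\qquad \min(v(K),0)=\min(\nu,0).
\end{equation}
For the second assertion, note that $v(K)<0$ forces $p\mid r-3$, and then $1-\frac r2$ is a
unit.

\begin{lemma}\label{secondmatrix}
Suppose that $\nu>-\frac12$. There are constants $\rho=\frac r2+O(p)$ and $m\in\OO$ with the
following property. Put $\delta=1-\rho$ and $\theta=(1-\rho x)\xi^{-1}$. Then there is a
Frobenius matrix
\[
A=\mat{\xi^{-1}+\delta Z}{Z}{-\theta+\delta T}{T}+O(p)
\]
with $\det A\equiv1$, where
\begin{align}
Z&=\xi+K\xi^{-1}+\pi'(r-1+m\xi^{-2})+O(p),\label{Z}\\
T&=-K\theta+\pi'(\delta-m\xi^{-2})+O(p).\label{T}
\end{align}
\end{lemma}

\begin{proof}
We first construct a vector that is an eigenvector of $\varphi$ up to a multiple of
$r(r-3)$. By \eqref{contiguous}, $\Lambda Y=rY_1+F$ with $F\in\zeta R^+[1/p]$. By
\eqref{small}, the operator $\Psi=\pi'\xi^{-3}\varphi$ maps $\zeta R^+$ into
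$p^2\zeta\xi R^+$. Let $g=2+(r-3)C_0$ be the constant term of $Y_1$ as a series in $x$, and
put
\[
G=rg+\sum_{n\geq0}\Psi^n(F)\in R^+[1/p],\qquad f_2=\frac{Ge_1+\Lambda e_2}{r(r-3)} .
\]
Proposition~\ref{triangular} and the identity $\varphi(\Lambda)=x\Lambda$ give
\[
\varphi(Ge_1+\Lambda e_2)=\xi(Ge_1+\Lambda e_2)+\xi\bigl(\Lambda Y-G+\Psi(G)\bigr)e_1 ,
\]
and by construction $\Lambda Y-G+\Psi(G)=r(Y_1-g+g\pi'\xi^{-3})$. Substituting \eqref{BC},
we get
\begin{equation}\label{phif2}
\varphi(f_2)=\xi f_2+Z\,xe_1,\qquad
Z=\sum_{j\geq1}C_j\pi'^{\,j-1}\xi^{2-j}+\Bigl(\frac{2(1-\epsilon)}{r-3}+C_0\Bigr)\xi^{-1}.
\end{equation}
The terms with $j\geq5$ are $O(p)$ by Lemma~\ref{bounds}. So
Proposition~\ref{coefficients} gives \eqref{Z}, with $m=\epsilon pC_4$.

Next we evaluate $G$ at $\xi=0$, where $\Psi^n(F)$ vanishes for $n\geq1$. We have
$\Lambda Y=(rg+F)+r(Y_1-g)$, and $Y_1-g$ involves only negative powers of $\xi$. So
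$G|_{\xi=0}$ is the coefficient of $\xi^0$ in $\Lambda Y$. Since
$\Lambda\in\pi'^{-1}\xi+\xi^5R^+$, the term $6(1-x^4/p)$ of $Y$ contributes nothing to this
coefficient. By \eqref{Bsize} and Proposition~\ref{coefficients},
$G|_{\xi=0}=(r-3)(2+O(p))$. Define
\[
\rho=\frac{r(r-3)}{G|_{\xi=0}}=\frac r2+O(p),\qquad f_1=xe_1+(1-\rho x)f_2 .
\]
By the choice of $\rho$, the vector $e_1-\rho f_2$ vanishes at $\xi=0$. So the coordinates
of $f_1$ lie in $R^+[1/p]$. The determinant of $(f_1,f_2)$ with respect to $(e_1,e_2)$ is
$x\Lambda/(r(r-3))$, which is a unit of $R^+[1/p]$ by \eqref{small}. Thus $(f_1,f_2)$ is a
basis.

Put $T=\xi-(1-\rho x)Z$. Then \eqref{T} follows from \eqref{Z}, because $x\xi=\pi'$ and
$\rho-(r-1)=\delta+O(p)$. Now substitute $xe_1=f_1-(1-\rho x)f_2$ into
$\varphi(e_1)=\xi^{-1}xe_1$ and into \eqref{phif2}. This gives
\[
\varphi(e_1)=\xi^{-1}f_1-\theta f_2,\qquad \varphi(f_2)=Zf_1+Tf_2 .
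\]
So the Frobenius matrix of $(f_1,f_2)$ is
\[
A=\mat{\xi^{-1}}Z{-\theta}T\mat{\varphi(x)}0{1-\rho\varphi(x)}1 .
\]
The first factor has determinant $1$. It is $O(\pi^{-1})$, since $v(K)>-\frac12$ by
\eqref{HK}. The second factor is $L(\delta)+O(p\pi)$ by \eqref{small}. The lemma follows.
\end{proof}

\section{Behaviour for $\tau\leq t$}\label{first}

\begin{proof}[Proof of Proposition~\ref{key}(1)]
Here $\nu\leq-\frac12$, and $\kappa=\frac{3-r}{3c}=\frac1{3\pi H}$ lies in $\OO$. We start
from Proposition~\ref{triangular}. For $s\in E$, the change of basis by $U(s)$ replaces $Y$
by $Y-s\bigl(1-\frac{x^4}{p\epsilon}\bigr)$. A constant diagonal change of basis multiplies
$Y$ by any nonzero scalar we like. Taking $s=6\epsilon$, we replace $Y$ by
\[
6(1-\epsilon)+(r-3)B=(3-r)(6H'-B),\qquad H'=\frac{1-\epsilon}{3-r}.
\]
Since $(r-2)\binom{r-1}2\equiv1\bmod p^t$, we have $H'=H+O(1)$ by \eqref{H}. So, after
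scaling, we may replace $Y$ by $pY_0$, where
\[
Y_0=1-\frac B{6H'}=1-\frac x{3H}+O(p\pi)=1-p\kappa\xi^{-1}+O(p\pi).
\]
Here we used $B=2x+O(p)$.

Now change basis by $L(1/p)$, and put $J=J_{2,\pi}$. By \eqref{conj}, the new Frobenius
matrix is
\[
\mat{\pi'\xi^{-2}}{\pi\xi^2Y_0}{-\pi^{-1}\xi^{-2}}{\pi'^{-1}\xi^2(1-Y_0)}L(1/p)
=\mat{Y_0}{-p}{(1-Y_0)/p}1\,U(-\xi^4/\epsilon)\,J .
\]
This is $MJ$, with $M\equiv M_-U(-\zeta^4/\epsilon)$ and $M_-=L(\kappa\zeta^{-1})$. The
matrix $M_+=M_-U(-\zeta^4/\epsilon)M_-^{-1}$ lies in $1+\zeta^2M_2(R^+)$ and has determinant
$1$. Since $M\equiv M_+M_-$, Corollary~\ref{readoff}(1) applies.
\end{proof}

\section{Behaviour for $t<\tau<t+1$}\label{second}

\begin{proof}[Proof of Proposition~\ref{key}(2)]
Here $-\frac12<\nu<\frac12$. Put $\nu_+=\max(\nu,0)$ and $\nu_-=\max(-\nu,0)$. By
\eqref{HK}, we have $v(K)\geq-\nu_-$, $v(K/H)\geq-\nu_+$ and $1+\delta K=H+O(\pi)$. So the
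matrix $A$ of Lemma~\ref{secondmatrix} satisfies
\[
A_{21}=-H\theta+O(\pi),\qquad A_{22}=-K\theta+O(\pi),\qquad
v(\operatorname{tr}A)\geq-\nu_- .
\]
The change of basis by $U(-K/H)$ preserves $A_{21}$, the trace and the determinant, and it
replaces $A_{22}$ by $A_{22}-(K/H)A_{21}$. After this change,
\[
v(A_{22})\geq\tfrac12-\nu_+,\qquad v(A_{11})\geq-\nu_- .
\]
Since $\nu_++\nu_-<\frac12$, we can choose $\eta$ with $\nu_-<v(\eta)<\frac12-\nu_+$. Now
change basis by $\diag(1,\eta H)$. This keeps the diagonal entries and divides $A_{21}$ by
$\eta H$. As $\nu<\frac12$, we then have $-\eta\xi A_{21}\equiv1$. Consider
\[
M=AJ_{1,\eta}^{-1}=\mat{A_{12}/(\eta\xi)}{-\eta\xi A_{11}}{A_{22}/(\eta\xi)}{-\eta\xi A_{21}} .
\]
Its off-diagonal entries are $\equiv0$ by the choice of $\eta$. Also $M_{22}\equiv1$ and
$\det M\equiv1$. Hence $M\equiv1$, and Corollary~\ref{readoff}(2) applies.
\end{proof}

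\section{Behaviour for $\tau\geq t+1$}\label{third}

\begin{proof}[Proof of Proposition~\ref{key}(3)]
Here $\nu\geq\frac12$. By \eqref{HK}, we have $K\in\OO$ and $1+\delta K=H+O(p)\equiv0$. So
$\delta$ is a unit and $K\equiv-\delta^{-1}$. Put
\[
d=\frac H{\pi'\delta}=\frac c{(3-r)p\delta}\equiv\frac{2c}{(2-r)(3-r)p},\qquad
S=\delta(\delta-d\zeta^{-1}-m\zeta^{-2}).
\]
Then $d\in\OO$, and the matrix $A$ of Lemma~\ref{secondmatrix} satisfies
\[
A_{11}\equiv\delta\zeta,\qquad A_{12}=O(1),\qquad A_{21}=\pi'S+O(p),\qquad
A_{22}\equiv\delta^{-1}\zeta^{-1}.
\]
After the change of basis by $\diag(1,\pi')$, we therefore have
\[
A\equiv\mat{\delta\zeta}0S{\delta^{-1}\zeta^{-1}}
=\mat1{\delta^{-1}\zeta}01\mat{d+m\zeta^{-1}}{-\delta^{-2}}S{\delta^{-1}\zeta^{-1}} .
\]
The last factor lies in $\mathrm{SL}_2(R^-)$, and its value at $\zeta^{-1}=0$ has trace $d$.
So Corollary~\ref{readoff}(3) applies.
\end{proof}

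All three parts of Proposition~\ref{key} are now established, and with them
Theorem~\ref{main}.

\end{document}
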